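# Low-dimensional Bose-Bose liquids beyond the Bogoliubov approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the complete first correction to the Bogoliubov theory of self-bound Bose-Bose mixtures in one and two dimensions, for equal masses and any ratio of the intraspecies couplings. The two-loop energy reduces to that of a one-component gas and one further constant, which we obtain in closed form in one dimension and as a rapidly convergent series in two. Together with the nonanalytic contribution of the slow phonon, this fixes the equation of state up to terms of second relative order. We also find the first correction to the surface tension. In one dimension it is nonlocal and logarithmically enhanced.

---

Two Bose gases can bind into a liquid when the attraction between them nearly cancels the repulsion within each. The residual mean-field energy is then comparable to the zero-point energy, and their balance sets the density [1]. Such droplets have been observed [2], and experiments now reach the planar geometry [3]. Petrov and Astrakharchik [4] described the one- and two-dimensional liquids in the Bogoliubov, or one-loop, approximation. Their Monte Carlo data showed deviations linear in the small parameter, and they raised the problem of going to the next order.

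For a one-component gas this order is known in one [5,6] and two [7,8] dimensions. For the liquids there are simulations [4,9], a pairing mean-field theory [10], and the approach of Ota and Astrakharchik [11], who insert corrected sound velocities into the Bogoliubov energy of a symmetric mixture. That approach agrees well with simulations, but its authors stress that it is phenomenological and omits some terms. A recent two-loop calculation [12] concerns three dimensions and weak interspecies coupling. To our knowledge, the complete first correction has not been obtained for either low-dimensional liquid.

Here we calculate it, both in the bulk and at the surface. In two dimensions the correction increases the density and the binding energy, by an amount that grows quickly with the asymmetry of the couplings. In one dimension the two-loop term shifts the binding energy but not the density. We use systematic perturbation theory: the coefficients are exact, and the remainders are estimated by power counting rather than bounded rigorously. Details are in the Supplemental Material.

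Consider two species $\sigma=\uparrow,\downarrow$ in $d$ dimensions, with $\hbar=m=1$ and

$$H=-\frac12\sum_j\nabla_j^2+\sum_{j<j'}U_{\sigma_j\sigma_{j'}}(\mathbf r_j-\mathbf r_{j'}).\tag{1}$$

The short-range potentials have couplings $g_{\uparrow\uparrow},g_{\downarrow\downarrow}>0$ and $g_{\uparrow\downarrow}<0$. We write $n=n_\uparrow+n_\downarrow$ for the *total* density and define

$$g=\sqrt{g_{\uparrow\uparrow}g_{\downarrow\downarrow}},\qquad \delta g=g+g_{\uparrow\downarrow},\qquad c^2=gn,$$

$$h=\sqrt{g_{\uparrow\uparrow}}-\sqrt{g_{\downarrow\downarrow}},\qquad \lambda=h^2/g,\qquad y=\sqrt{g_{\uparrow\uparrow}}\,n_\uparrow-\sqrt{g_{\downarrow\downarrow}}\,n_\downarrow .$$

The asymmetry $\lambda$ is arbitrary but fixed. The mean-field energy density $\mathcal E^{(0)}=y^2/2+\delta g\,n_\uparrow n_\downarrow$ keeps $y$ small. The liquid has one small parameter $\eta\sim c^d/n$, defined precisely below, with $\delta g/g=O(\eta)$. Its energy density is of order $c^{d+2}$.

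Let the orthogonal matrix $O_{\sigma i}$ diagonalize $M_{\sigma\sigma'}=g_{\sigma\sigma'}\sqrt{n_\sigma n_{\sigma'}}$, with eigenvalues $c_i^2$, $i=\pm$. Each Bogoliubov branch has the energy $E=\sqrt{c_i^2k^2+k^4/4}$ and structure factor $S=k^2/2E$. We set $\beta=(1/S-1)/2$ and $\mathbf p=\beta\mathbf k$. The collective-variable method of Bogoliubov and Zubarev [13] gives the two-loop energy density

$$\mathcal E^{(2)}=\sum_{ijl}T_{ijl}^2\,J(c_i,c_j,c_l),\qquad T_{ijl}=\sum_\sigma\frac{O_{\sigma i}O_{\sigma j}O_{\sigma l}}{\sqrt{n_\sigma}},\tag{2}$$

$$J=\int_{\mathbf k_1,\mathbf k_2}\left[\frac{k_1^2+k_2^2+k_3^2}{48}\prod_{\nu=1}^3(1-S_\nu)-\frac{S_1S_2S_3\,A^2}{6(E_1+E_2+E_3)}\right].\tag{3}$$

Here $\int_{\mathbf k}=\int d^dk/(2\pi)^d$, the three momenta sum to zero, and $A=\mathbf p_1\cdot\mathbf p_2+\mathbf p_2\cdot\mathbf p_3+\mathbf p_3\cdot\mathbf p_1$. For one component this is Eq. (14) of Ref. [8].

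Since $\mathcal E^{(2)}$ is already a correction of relative order $\eta$, we may evaluate it at $y=\delta g=0$. There $c_+=c$, $c_-=0$, $O_{\sigma-}=\sqrt{n_\sigma/n}$, and $O_{\sigma+}=(\sqrt{n_\downarrow/n},-\sqrt{n_\uparrow/n})$. It follows that $T_{+++}^2=\lambda/n$, $T_{++-}^2=1/n$, and $T_{+--}=0$, so

$$\mathcal E^{(2)}=\frac{\lambda J(c,c,c)+3J(c,c,0)}{n}.\tag{4}$$

The first integral is known from the one-component gas. The second describes the virtual creation of two fast quasiparticles and one slow one, and we evaluate it below.

Slow modes with $k\ll c$ require a resummation, because their mean-field stiffness is as small as its one-loop correction. The result is the Bogoliubov zero-point energy with $c_-$ replaced by the true sound velocity,

$$c_s^2=n\,\partial_n^2\left[\mathcal E^{(0)}+\mathcal E^{(1)}\right]_{y=0}\sim\eta c^2,\tag{5}$$

where $\mathcal E^{(1)}$ is the one-loop energy of the fast branch. This replacement was proposed in Ref. [11]. It is the only contribution between the relative orders $\eta$ and $\eta^2$ (Sec. III). Throughout, $n$ lies above the spinodal point, so that $c_s^2>0$. We minimize over $y$ at fixed $n$, which selects the most strongly bound composition, $\mu_\uparrow=\mu_\downarrow$.

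We begin with two dimensions. Following Ref. [4], we take $g_{\sigma\sigma'}=4\pi/\ln(4e^{-2\gamma}/a_{\sigma\sigma'}^2\Delta)$, where $a_{\sigma\sigma'}$ are the scattering lengths, $\gamma$ is Euler's constant, and the energy $\Delta$ is chosen so that $\delta g=0$. The small parameter is $\eta=g/4\pi$. For $a_{\uparrow\uparrow}=a_{\downarrow\downarrow}=a$ it equals $1/\ln(a_{\uparrow\downarrow}/a)$. With $\ell=\ln(c^2/\Delta)$ the two integrals are

$$J(c,c,c)=\frac{c^6}{32\pi^2}\left[(\ell+1)^2-C\right],\qquad J(c,c,0)=-\frac{Kc^6}{24\pi^2}.\tag{6}$$

Here $C\approx2.548$ is the constant of Mora and Castin [7]. The new constant $K$ is given by the series (S9), which shows that

$$0.05841<K<0.05845 .$$

The one-loop energy is $(c_+^4/8\pi)\ln(c_+^2\sqrt e/\Delta)$ with $c_+^2=c^2+hy$. The terms that depend on $y$ are therefore $y^2/2+hyc^2(\ell+1)/4\pi$. Their minimum, $-\lambda gc^4(\ell+1)^2/32\pi^2$, exactly cancels the squared logarithm in Eq. (4).

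The slow mode adds $(c_s^4/8\pi)\ln(c_s^2/c^2)$, with $c_s^2=(\eta c^2/2)[2\ln(n/n_0)+1]$ and $n_0=e^{-3/2}\Delta/g$. Collecting terms,

$$\boxed{\mathcal E_{\rm 2D}=2\pi\eta^2n^2\left[\ln\frac n{n_0}-1-B\eta+\frac{\eta^2\ln\eta}{4}\Big(2\ln\frac n{n_0}+1\Big)^2+O(\eta^2)\right]}\tag{7}$$

with

$$B=4K+C\lambda\approx0.234+2.548\,\lambda .$$

The first two terms in the brackets are the result of Ref. [4]. The term $B\eta$ is the correction of order $n^2/\ln^3(a_{\uparrow\downarrow}/a)$ suggested by the simulations there. Minimizing $\mathcal E_{\rm 2D}/n$ gives the equilibrium density and chemical potential,

$$\frac{n_{\rm eq}}{n_0}=1+B\eta+\frac54\eta^2\ln\frac1\eta+O(\eta^2),$$

$$\mu=-2\pi\eta^2n_0\left[1+B\eta+\frac14\eta^2\ln\frac1\eta+O(\eta^2)\right].\tag{8}$$

Asymmetry matters: $g_{\uparrow\uparrow}/g_{\downarrow\downarrow}=2$ raises $B$ from $0.23$ to $0.54$.

To describe droplets it is not enough to put Eq. (7) into the Gross-Pitaevskii functional. The zero-point energy of the fast branch also depends on density gradients, and this dependence enters at the same order. For $\psi=\sqrt n$ we obtain the static functional (Sec. IV)

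$$F=\int d^2r\left[\Big(1-\frac{2\eta}{3}\Big)\frac{(\nabla\psi)^2}{2}+2\pi\eta^2\psi^4\Big(\ln\frac{\psi^2}{n_0e^{B\eta}}-1\Big)\right].\tag{9}$$

It has the same form as the functional of Ref. [4], so the known static solutions only need rescaling. The line tension scales as the square root of the gradient coefficient times $n_{\rm eq}^{3/2}$. Hence

$$\frac{\sigma}{\sigma_0}=1+\Big(\frac{3B}{2}-\frac13\Big)\eta+o(\eta),\tag{10}$$

where $\sigma_0=\sqrt\pi\,\eta\,n_0^{3/2}\int_0^1dz\sqrt{1-z+z\ln z}$ is the leading value [4]. In a symmetric mixture the two corrections nearly cancel, leaving $0.017\eta$.

We now turn to one dimension, with $U_{\sigma\sigma'}(x)=g_{\sigma\sigma'}\delta(x)$ and $\delta g>0$. Here we define $\eta=4\delta g/(\sqrt{g_{\uparrow\uparrow}}+\sqrt{g_{\downarrow\downarrow}})^2$, which is $\delta g/g$ in the symmetric case. The integrals are

$$J(c,c,c)=\Big(\frac1{12}-\frac1{2\pi^2}\Big)c^4,\qquad J(c,c,0)=-\frac{Ic^4}{24\pi^2}.\tag{11}$$

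The first is the third term of the weak-coupling expansion of the Lieb-Liniger energy [5,6]. For the second we find

$$I=12+8G-2\pi\ln(2+\sqrt3)-2\sqrt3\,\pi\approx0.17024,\tag{12}$$

where $G$ is Catalan's constant.

In our variables $\mathcal E^{(0)}=y^2/2+(\eta/4)(gn^2+hny-y^2)$ and $\mathcal E^{(1)}=-2c_+^3/3\pi$, with $c_+^2=c^2(1-\eta/2)+hy$ up to relative order $\eta^2$. To the required accuracy the $y$-dependent terms are $y^2/2+hy(\eta n/4-c/\pi)$. After minimizing them we have

$$\begin{aligned}\mathcal E_{\rm 1D}={}&\frac{\eta gn^2}{4}-\frac{2c^3}{3\pi}\Big(1-\frac{3\eta}{4}\Big)-\frac{\lambda g}{2}\Big(\frac{\eta n}{4}-\frac c\pi\Big)^2\\&+g^2n\left[\lambda\Big(\frac1{12}-\frac1{2\pi^2}\Big)-\frac{I}{8\pi^2}\right]-\frac{2c_s^3}{3\pi}+O(\eta^2c^3),\end{aligned}\tag{13}$$

where $c_s^2=\eta gn/2-gc/2\pi$. The natural units are the leading-order density $n_0=16g/9\pi^2\eta^2$ and binding energy per atom $e_0=4g^2/9\pi^2\eta$. With $s=\sqrt{n/n_0}$,

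$$\boxed{\begin{aligned}\frac{\mathcal E_{\rm 1D}}{ne_0}={}&s^2-2s+\eta\left[\frac{3s}{2}-\frac{9I}{32}+\lambda\Big(\frac{3\pi^2}{16}-\frac98-\frac{(s-3)^2}{8}\Big)\right]\\&-\eta^{3/2}\,\frac{(4s-3)^{3/2}}{8\sqrt{2s}}+O(\eta^2).\end{aligned}}\tag{14}$$

The minimum lies at

$$\frac{n_{\rm eq}}{n_0}=1-\frac{3+\lambda}{2}\,\eta+\frac{11}{16\sqrt2}\,\eta^{3/2}+O(\eta^2),$$

$$\frac{\mu}{e_0}=-1+\left[\frac32-\frac{9I}{32}+\Big(\frac{3\pi^2}{16}-\frac{13}{8}\Big)\lambda\right]\eta-\frac{\eta^{3/2}}{8\sqrt2}+O(\eta^2).\tag{15}$$

The bracket equals $1.4521+0.2256\lambda$. The $\eta^{3/2}$ term shows that the series does not continue in integer powers of $\delta g/g$, as Ref. [4] had suggested.

These formulas also explain the success of Ref. [11]. For a symmetric mixture that theory misses only $-9I\eta/32\approx-0.048\eta$ through order $\eta^{3/2}$. This term is small, and because it does not depend on $s$ it leaves $n_{\rm eq}$ unchanged. In an asymmetric mixture the two-loop term is essential, since it changes the coefficient of $\lambda\eta$ in $\mu/e_0$ from $-1/2$ to $+0.2256$.

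A long one-dimensional droplet has the energy $\mu N+2\sigma$. At leading order its edge is $\psi=\sqrt{n_0}/(1+e^{x/\xi})$ with $\xi=1/\sqrt{2e_0}$ [4,14], and $\sigma_0=n_0/6\xi$. No local functional like Eq. (9) describes the correction, because the gradient coefficient diverges in the infrared. The divergence comes from fast phonons with wavelengths comparable to $\xi$. Their scattering by the edge is an exactly solvable problem, and we obtain

$$\boxed{\frac{\sigma}{\sigma_0}=1+\eta\left[\frac{9}{128}\ln\frac1\eta-Q-\frac{13}{16}\lambda\right]+o(\eta)}\tag{16}$$

with

$$Q=\frac{249}{64}-\frac{57}{128}\ln2-\frac{27}{16}\ln\mathcal A\approx3.162,$$

where $\mathcal A$ is Glaisher's constant.

In conclusion, Eqs. (7) and (14) give the energies of both low-dimensional liquids up to relative errors $O(\eta^2)$, and Eqs. (10) and (16) give the first corrections to their surface tensions. The results have no adjustable parameters and can be tested by Monte Carlo calculations, most clearly in asymmetric mixtures. They refer to zero-range interactions in strictly one or two dimensions, so transverse confinement will add corrections of its own. The $O(\eta^2)$ terms require three loops and remain to be calculated.

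## Supplemental Material

### I. Two-loop energy

We take potentials of a common shape, $U_{\sigma\sigma'}(\mathbf k)\propto\phi(k/\kappa)$, with $\phi\ge0$ smooth and rapidly decaying, $\phi(0)=1$, and $\kappa\gg c$. Then $O$ does not depend on $k$, and $c_i^2$ stands for $c_i^2\phi(k/\kappa)$ until the zero-range limit is taken.

In a periodic volume $V$ define, for $\mathbf k\ne0$,

$$r_{i\mathbf k}=\sum_\sigma O_{\sigma i}N_\sigma^{-1/2}\sum_{j\in\sigma}e^{-i\mathbf k\cdot\mathbf r_j},\qquad \partial_{i\mathbf k}=\partial/\partial r_{i\mathbf k}.$$

By the chain rule, and up to a nonextensive constant, $H=V\mathcal E^{(0)}+H_0+W$ with

$$H_0=\sum_{i\mathbf k}\left[\frac{k^2}{2}(r_{i\mathbf k}\partial_{i\mathbf k}-\partial_{i\mathbf k}\partial_{i,-\mathbf k})+\frac{c_i^2}{2}(r_{i\mathbf k}r_{i,-\mathbf k}-1)\right],$$

$$W=\frac1{2\sqrt V}\sum_{ijl}T_{ijl}\sum_{\mathbf k+\mathbf q\ne0}(\mathbf k\cdot\mathbf q)\,r_{l,\mathbf k+\mathbf q}\,\partial_{i\mathbf k}\partial_{j\mathbf q}.\tag{S1}$$

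There are no higher vertices. Since $k^2\beta(1+\beta)=c_i^2$, the ground state of $H_0$ is $\Psi_0=\exp(-\frac12\sum\beta\,r_{\mathbf k}r_{-\mathbf k})$, and it has the Bogoliubov energy.

Conjugation by $\Psi_0$ replaces $\partial_{\mathbf k}$ by $\partial_{\mathbf k}-\beta r_{-\mathbf k}$. Introduce $b_{\mathbf k}=\partial_{\mathbf k}$ and $\bar b_{\mathbf k}=r_{\mathbf k}-S\partial_{-\mathbf k}$, which obey Bose commutation relations. Then $H_0$ becomes a constant plus $\sum E\,\bar bb$, and in $W$ we must substitute

$$r_{\mathbf k}=\bar b_{\mathbf k}+Sb_{-\mathbf k},\qquad \partial_{\mathbf k}\to S(1+\beta)b_{\mathbf k}-\beta\bar b_{-\mathbf k}.$$

Contractions within $W$ would require one of its three momenta to vanish, so they are absent. The $\bar b\bar b\bar b$ and $bbb$ parts have the symmetrized coefficients $TA/(3!\sqrt V)$ and $T\bar A/(3!\sqrt V)$, where

$$\bar A=S_1S_2S_3\sum_{\nu<\nu'}\mathbf k_\nu\cdot\mathbf k_{\nu'}(1+\beta_\nu)(1+\beta_{\nu'})=S_1S_2S_3\Big(A-\sum_\nu E_\nu\Big).$$

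The last step uses $\sum\mathbf k_\nu=0$ and $E=k^2(\beta+1/2)$. Second-order perturbation theory now gives Eq. (2) with

$$J=\frac16\int_{\mathbf k_1,\mathbf k_2}S_1S_2S_3\left(A-\frac{A^2}{E_1+E_2+E_3}\right).\tag{S2}$$

Since $S\beta=(1-S)/2$, the product $S_1S_2S_3A$ is the sum of $\frac14\mathbf k_1\cdot\mathbf k_2(1-S_1)(1-S_2)S_3$ and its two cyclic permutations. Write $S_3=1-(1-S_3)$. At finite $\kappa$ the first piece integrates to zero by parity. The second gives the first term of Eq. (3), because $\sum_{\nu<\nu'}\mathbf k_\nu\cdot\mathbf k_{\nu'}=-\frac12\sum k_\nu^2$.

Every further pair of vertices costs a factor $c^d/n$ when the momenta are of order $c$. As a check of Eq. (2), take all couplings equal. Then $c_-=0$, $T_{+++}^2=1/n$, $T_{++-}=0$, and $J(c,0,0)=0$. The energy is that of a one-component gas at every polarization, as it must be.

#### A. Two dimensions

Normalize $\kappa$ so that $\int_{\mathbf k}\phi^2/(k^2-z)\to\ln(-\kappa^2/z)/4\pi$ for small $z$, and let $g_{\sigma\sigma'}(\kappa)=4\pi/\ln(4e^{-2\gamma}/a_{\sigma\sigma'}^2\kappa^2)$. The Born series gives $U_{\sigma\sigma'}(\mathbf k=0)=g_{\sigma\sigma'}+\zeta g_{\sigma\sigma'}^3+\dots$, where $\zeta$ depends only on the shape $\phi$.

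For $\delta g=0$ the matrix $M$ has rank one, and

$$\sum_{\sigma\sigma'}g_{\sigma\sigma'}^3n_\sigma n_{\sigma'}=T_{+++}^2c^6.\tag{S3}$$

The term with $\zeta$ thus adds $\zeta c^6/2$ to $J(c,c,c)$, exactly as it does in a one-component gas. The sum can therefore be taken from Ref. [7]. The grand potential density found there is

$$-\frac{\mu^2}{8\pi}\left[\frac1\epsilon+\frac12+C\epsilon+\dots\right],\qquad \frac1\epsilon=\ln\frac{4e^{-2\gamma-1}}{\mu a^2},\qquad C\approx\frac{8}{\pi}\times1.0005 .$$

Its Legendre transform gives the first formula in Eq. (6), with $\ell=\ln(c^2/\kappa^2)$. The integral $J(c,c,0)$ converges without a cutoff.

The total energy does not depend on $\kappa$ through third order. Indeed, $\partial g_{\sigma\sigma'}/\partial\ln\kappa^2=g_{\sigma\sigma'}^2/4\pi$, and hence $\partial c_+^2/\partial\ln\kappa^2=T_{+++}^2c^4/4\pi$. The derivative of $\mathcal E^{(0)}+\mathcal E^{(1)}$ is then $T_{+++}^2c^6(\ell+1)/16\pi^2$, which the derivative of $\mathcal E^{(2)}$ cancels. We may therefore set $\kappa^2=\Delta$ in the final formula.

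#### B. One dimension

Both terms of Eq. (3) converge absolutely for $\phi=1$, so the zero-range limit can be taken in the integrand. This is not true of Eq. (S2). For one component $\mathcal E^{(2)}=J(c,c,c)/n$. The Lieb-Liniger expansion [5,6],

$$\mathcal E=\frac{gn^2}{2}-\frac{2(gn)^{3/2}}{3\pi}+\Big(\frac1{12}-\frac1{2\pi^2}\Big)g^2n+\dots,$$

then gives the first formula in Eq. (11).

### II. The integral $J(c,c,0)$

For $c_3=0$ we have $S_3=1$ and $\mathbf p_3=0$, so

$$J(c,c,0)=-\frac16\int_{\mathbf k_1,\mathbf k_2}\frac{S_1S_2(\mathbf p_1\cdot\mathbf p_2)^2}{E_1+E_2+(\mathbf k_1+\mathbf k_2)^2/2}.\tag{S4}$$

This scales as $c^{2d+2}$, and we set $c=1$. Then

$$k^2=\frac1{\beta(1+\beta)},\qquad S=\frac1{1+2\beta},\qquad p^2=\frac{\beta}{1+\beta},\qquad E+\frac{k^2}{2}=\frac1\beta .$$

If $\varphi$ is the angle between the momenta, the denominator of Eq. (S4) is

$$\frac{\beta_1+\beta_2}{\beta_1\beta_2}(1+w\cos\varphi),\qquad w^2=\frac{\beta_1\beta_2}{(\beta_1+\beta_2)^2(1+\beta_1)(1+\beta_2)}\le\frac14.\tag{S5}$$

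#### A. Two dimensions

The measure is $Sp^2d^2k=d\beta\,d\varphi/[2\beta(1+\beta)^3]$. The angular average of $\cos^2\varphi/(1+w\cos\varphi)$ is $\sum_{m\ge1}\binom{2m}{m}4^{-m}w^{2m-2}$. We therefore need

$$M_m=\int_0^\infty\!\!\int_0^\infty\frac{w^{2m-2}\,d\beta_1d\beta_2}{(\beta_1+\beta_2)(1+\beta_1)^3(1+\beta_2)^3}.\tag{S6}$$

The Mellin-Barnes formula

$$(\beta_1+\beta_2)^{-z}=\int\frac{d\tau}{2\pi}\frac{|\Gamma(z/2+i\tau)|^2}{\Gamma(z)}(\beta_1\beta_2)^{-z/2}(\beta_1/\beta_2)^{i\tau}$$

with $z=2m-1$ turns the two integrals into beta functions. Writing $P_j=\prod_{l=0}^{j-1}[(l+\frac12)^2+\tau^2]$, we obtain

$$M_m=\frac{\pi^2}{2\,(2m-2)!\,[(m+1)!]^2}\int_{-\infty}^\infty\frac{P_{m-1}P_{m+1}}{\cosh^3\pi\tau}\,d\tau.\tag{S7}$$

The required moments are

$$\int_{-\infty}^\infty\frac{\tau^{2j}d\tau}{\cosh^3\pi\tau}=\frac12\left[m_j-\frac{2j(2j-1)}{\pi^2}m_{j-1}\right],\tag{S8}$$

where $4^jm_j=1,1,5,61,1385,\dots$ are the Euler numbers. The result is the second formula in Eq. (6), with

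$$K=\sum_{m\ge1}\binom{2m}{m}\frac{M_m}{4^{m+1}},\tag{S9}$$

$$M_1=\frac{3\pi^2}{32}-\frac12,\quad M_2=\frac{5\pi^2}{64}-\frac{13}{18},\quad M_3=\frac{525\pi^2}{8192}-\frac58,\quad M_4=\frac{441\pi^2}{8192}-\frac{53}{100}.$$

The first four terms of $K$ are $0.053159$, $0.004579$, $0.000587$, and $0.000090$. By Eq. (S5) each term is less than a quarter of the preceding one. The remainder is thus positive and smaller than $3\times10^{-5}$, which gives the bounds in the main text.

#### B. One dimension

Use the signed variable $p\in(-1,1)$, for which $k=(1-p^2)/p$ and $S|dk|=(1-p^2)dp/p^2$. With $u=p_1p_2$ and $Z=p_1^2+p_2^2+u-u^2$, the denominator of Eq. (S4) is $(1-u)Z/u^2$. Also $(1-p_1^2)(1-p_2^2)=1+u-Z$. Hence

$$I=\int_{-1}^1\!\int_{-1}^1dp_1dp_2\,\frac{u^2}{1-u}\left(\frac{1+u}{Z}-1\right).\tag{S10}$$

Expanding in $u$, the integral of $u^2/(1-u)$ is $4\sum_{j\ge1}(2j+1)^{-2}=\pi^2/2-4$.

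In the other term we change variables to $u$ and $t=\ln|p_1/p_2|$. Each sign of $u$ covers two quadrants, so the measure is $du\,dt$ with $|t|<-\ln|u|$. Put $u=1-2\sin\chi$, where $0<\chi<\pi/2$. The $t$ integral is elementary:

$$\int_{\ln|u|}^{-\ln|u|}\frac{dt}{2|u|\cosh t+u-u^2}=\frac{2X}{u\cos\chi},$$

where $X=\chi$ for $\chi<\pi/6$ and $X=\chi-\pi/2$ for $\chi>\pi/6$. This term is therefore

$$4\int_0^{\pi/2}\Big(\frac1{\sin\chi}-3+2\sin\chi\Big)X\,d\chi=4\left[2G-\frac\pi2\ln(2+\sqrt3)+\frac{\pi^2}{8}+2-\frac{\sqrt3\pi}{2}\right].$$

Subtracting $\pi^2/2-4$ gives Eq. (12).

### III. Slow mode

Choose $\Lambda$ with $c_s\ll\Lambda\ll c$. For $k>\Lambda$ we can expand in $c_-^2/c^2=O(\eta)$ and in loops, which produces integer powers of $\eta$.

For $k<\Lambda$ the slow mode is a fluctuation of the total density, with frequency much smaller than $c^2$. The other modes follow it adiabatically and add their energy, taken at the local density, to the mean-field energy. Its inertia is fixed by Galilean invariance. It is thus a Bogoliubov mode with the velocity (5). Gradient terms and higher loops change its dispersion by a relative amount of order $\eta$, up to logarithms. Interactions among slow modes are suppressed by $c_s^d/n$.

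The part of its zero-point energy that is linear in $c_s^2$ is already counted in the loop expansion. The rest is

$$\frac12\int_{k<\Lambda}\Big[\sqrt{c_s^2k^2+\frac{k^4}4}-\frac{k^2}2-c_s^2\Big]\simeq\begin{cases}-\dfrac{2c_s^3}{3\pi}+\dfrac{c_s^4}{2\pi\Lambda},&d=1,\\[2mm]\dfrac{c_s^4}{8\pi}\ln\dfrac{c_s^2\sqrt e}{\Lambda^2},&d=2.\end{cases}\tag{S11}$$

The dependence on $\Lambda$ cancels against the term $-\frac12c_s^4\int_{k>\Lambda}k^{-2}$ of the loop expansion, which is cut off at $k\sim c$. This leaves the slow-mode terms of Eqs. (7) and (13). The remainder, $c_s^4c^{d-2}\sim\eta^2c^{d+2}$, is of the same order as the three-loop energy.

The first step of this resummation can be checked directly from Eq. (3). For $k_3=q\ll c$ we have $A\simeq-p^2$. The identities $k(1-S)=2Sp$ and $p^2(2E+p^2)=c^4$ then give

$$\frac3n\left[J(c,c,c_-)-J(c,c,0)\right]_{q\ll c}=\left(-\frac{c^4}{2n}\int_{\mathbf k}\frac{S^2}{E}\right)\frac12\int_{\mathbf q}(S_--1).$$

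The first factor is $n\,\partial_n^2\mathcal E^{(1)}$. The second is the derivative of the slow zero-point energy with respect to $c_-^2$. This is precisely the shift required by Eq. (5).

### IV. Gradient terms

Prescribe a profile $\psi(\mathbf r)$ with $y=0$, and let $c(\mathbf r)=\sqrt g\,\psi(\mathbf r)$. The external potential that makes this profile stationary leads to the operator $L=-\nabla^2/2+v$, with $v=\nabla^2c/2c$. The squared frequencies of the fast branch are the eigenvalues of $L(L+2c^2)$. Its contribution to the density functional is

$$F_+=\int_0^\infty\frac{d\omega}{2\pi}\ln\frac{\det[\omega^2+L(L+2c^2)]}{\det[\omega^2+L^2]}-\frac12\mathrm{Tr}\,c^2.\tag{S12}$$

Two other contributions are of higher order. Gradients of the composition cost an energy of relative order $\eta^2$. The zero-point motion of the surface itself is of relative order $c_s^d/n$, which is $o(\eta)$ in both dimensions.

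We expand $F_+$ in gradients, as was done for a one-component gas in three dimensions in Ref. [15]. Terms with two derivatives arise at first order in $v$ and at second order in the variation of $c^2$. The latter is $-\frac14|\delta c^2_{\mathbf q}|^2\int\frac{d\omega}{2\pi}\int_{\mathbf k}\mathcal G(\mathbf k)\mathcal G(\mathbf k+\mathbf q)$, where $\mathcal G=k^2/(\omega^2+E^2)$. Keeping its $q^2$ term, we find the gradient energy density

$$\frac v2\int_{\mathbf k}\Big(\frac{k^2/2+c^2}{E}-1\Big)+\frac{(\nabla c^2)^2}{8d}\int_{-\infty}^\infty\frac{d\omega}{2\pi}\int_{\mathbf k}(\nabla_{\mathbf k}\mathcal G)^2.\tag{S13}$$

#### A. Two dimensions

The first term of Eq. (S13) is $vc^2/4\pi$, which integrates by parts to $-(\nabla c)^2/8\pi$.

In the second term the frequency integral gives $k^2(1-2S^2+5S^4)/8E^3$. Changing the integration variable from $k$ to $S$, this term becomes

$$\frac{(\nabla c^2)^2}{128\pi c^2}\int_0^1(1-2S^2+5S^4)\,dS=\frac{(\nabla c)^2}{24\pi}.$$

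The sum is $-(\nabla c)^2/12\pi=-(\eta/3)(\nabla\psi)^2$, which gives Eq. (9). The expansion fails for fast phonons with $k\sim\sqrt{|\mu|}$ and in the dilute tail where $c^2\lesssim|\mu|$. These regions change $\sigma$ only at relative orders $\eta^{3/2}$ and $\eta^2$, up to logarithms.

#### B. One dimension

At the edge $c=c_0f$, where $f=1/(1+e^{x/\xi})$. We have $c_0\xi=\sqrt{2/\eta}$, $c_0/n_0=3\pi\eta/4$, and $|dx|=\xi\,df/[f(1-f)]$. We split the frequency integral in Eq. (S12) at $\omega_0$, with $c_0/\xi\ll\omega_0\ll c_0^2$, and subtract the local-density part throughout.

*High frequencies.* For $\omega>\omega_0$ the gradient expansion applies. Integrating over $k$ at fixed $\omega$ gives the energy density

$$\int_{\omega_0}^\infty\frac{d\omega}{2\pi}\left[v\,\frac{\sqrt{c^2+\omega}-\sqrt\omega}{\omega}+\frac{c^2c'^2(c^2+3\omega)}{8\omega(c^2+\omega)^{5/2}}\right].\tag{S14}$$

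For $c^2\gg\omega_0$ this equals

$$\frac{c''}{4\pi}\Big(\ln\frac{4c^2}{\omega_0}-2\Big)+\frac{c'^2}{16\pi c}\Big(\ln\frac{4c^2}{\omega_0}-\frac23\Big).$$

The tail with $c^2\lesssim\omega_0$ gives a relative correction of order $\sqrt{\omega_0}/c_0$, up to logarithms, and can be neglected. After an integration by parts,

$$F_>=\int dx\,\frac{c'^2}{16\pi c}\Big(\ln\frac{4c^2}{\omega_0}-\frac{26}3\Big)=\frac{c_0}{32\pi\xi}\Big(\ln\frac{4c_0^2}{\omega_0}-\frac{35}3\Big).\tag{S15}$$

*Low frequencies.* For $\omega<\omega_0$ we can replace $L+2c^2$ by $2c^2$, again apart from the negligible tail. The operator is then similar to $\omega^2-\partial_xc^2\partial_x$. If $\theta$ is annihilated by it, the function $j=c^2\theta'$ obeys

$$j''=\frac{\omega^2}{c_0^2}(1+e^{x/\xi})^2j,$$

which is a Schrödinger equation with a Morse potential. With $t=2\omega\xi/c_0$ and $z=te^{x/\xi}$, the solution that decays outside the liquid is

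$$j=t^{(1+t)/2}z^{-1/2}W_{-t/2,\,t/2}(z),$$

where $W$ is the Whittaker function. We have normalized it so that it tends to the semiclassical solution $f^{1/2}\exp[-\frac t2(x/\xi+e^{x/\xi})]$ as $x\to+\infty$.

By the Gelfand-Yaglom formula, the determinant divided by its local-density value is the ratio of these two solutions at $x\to-\infty$. The ratio is the same for $\theta$ as for $j$, and equals

$$D(t)=\frac{\sqrt t\,\Gamma(t)}{\Gamma(t+1/2)}.\tag{S16}$$

For large $t$, $\ln D\simeq1/8t$. This agrees with $\int dx\,c'^2/8\omega c$ from Eq. (S14), so the two frequency ranges match.

We now use $\int_0^{1/2}\ln\Gamma(t)\,dt=\frac32\ln\mathcal A+\frac5{24}\ln2+\frac14\ln\pi$ and Stirling's formula to obtain

$$F_<=\int_0^{\omega_0}\frac{d\omega}{2\pi}\ln D=\frac{c_0}{32\pi\xi}\Big(\ln\frac{2\omega_0\xi}{c_0}+12\ln\mathcal A-\frac{\ln2}{3}\Big).\tag{S17}$$

The frequency $\omega_0$ drops out of the sum:

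$$\frac{F_>+F_<}{\sigma_0}=\frac{9\eta}{128}\Big(\ln\frac1\eta+\frac{19}3\ln2+24\ln\mathcal A-\frac{70}3\Big).\tag{S18}$$

*Local terms.* Let $\delta\mathcal E$ be the $O(\eta)$ part of Eq. (14). It shifts the chemical potential at coexistence by $\delta\mathcal E(n_0)/n_0$. To first order it can be evaluated on the unperturbed profile, $s=f$, and contributes

$$\frac1{\sigma_0}\int dx\left[\delta\mathcal E(n)-\frac n{n_0}\delta\mathcal E(n_0)\right]=-3\eta\int_0^1f\Big[\frac32+\frac\lambda8(5-f)\Big]df=-\eta\Big(\frac94+\frac{13\lambda}{16}\Big).\tag{S19}$$

Adding Eqs. (S18) and (S19) gives Eq. (16).
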